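\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\bbM}{\mathbb{M}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Om}{\Omega}
\newcommand{\ep}{\epsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\vp}{\varphi}
\newcommand{\bn}{\bar\nabla}
\newcommand{\bD}{\bar\Delta}
\newcommand{\Ao}{\mathring{A}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Optimal double stability for Serrin's problem]{Optimal double stability for Serrin's problem with arbitrary nonlinearity in spaceforms}
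\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Serrin's problem; Stability; Spaceform; Non-Lipschitz nonlinearity.}

\begin{abstract}
We prove stability estimates for Serrin's overdetermined problem in the Euclidean space, the hyperbolic space and the hemisphere, in which both the Neumann datum and the equation are perturbed in $L^1$. The nonlinearity is arbitrary and does not enter the constants. We bound the asymmetry of the domain linearly, and we find the optimal exponents for the Hausdorff distance to a sphere and for all $L^p$-norms of the traceless second fundamental form. This removes the smallness conditions on the nonlinearity from a theorem of Scheuer and Xia and more than doubles its exponent. The main tool is a Pohozaev type inequality for the largest symmetrically decreasing function below the solution.
\end{abstract}
\maketitle

\section{Introduction}

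Let $\bbM_K$ be the $(n+1)$-dimensional hyperbolic space, Euclidean space or open hemisphere, of curvature $K=-1,0,1$. Serrin's overdetermined problem asks for the bounded domains $\Om$, with boundary $M$ and outward normal $\nu$, on which
\begin{equation}\label{equation}
\bD f+(n+1)Kf=\phi(f)\quad\text{in }\Om,\qquad f=0\quad\text{on }M
\end{equation}
has a negative solution with constant Neumann derivative $f_\nu$. For Lipschitz $\phi$, the method of moving planes shows that $\Om$ is a geodesic ball. This is due to Serrin \cite{Se} for $K=0$ and to Kumaresan and Prajapat \cite{KP} for $K=\pm1$. In the Euclidean space, continuous Steiner symmetrisation extends the result to non-Lipschitz nonlinearities, see Brock \cite{Br1,Br2} and Cao, Wei and Zhan \cite{CWZ}.

The stability question is how far $\Om$ can be from a ball when $f_\nu$ is nearly constant. Most of the answers concern $K=0$. For constant $\phi$, integral identities give H\"older and linear estimates in terms of integral deviations of $f_\nu$ \cite{BNST,Fe,MP}, and \cite{GO} contains linear estimates in H\"older spaces. For Lipschitz $\phi$, moving planes give a logarithmic estimate \cite{ABR} and, for a class of domains including the convex ones, a H\"older estimate \cite{CMV}. Both require the tangential derivative of $f_\nu$ to be small. The preprint \cite{CMV2} states a linear rate, again for Lipschitz $\phi$. Recently Zhang and Zou \cite{ZZ} treated continuous nonnegative nonlinearities, also for the $p$-Laplacian. Under convexity assumptions they bound the asymmetry of $\Om$ by a power, at most $1/4$, of the $L^\infty$-deviation of $f_\nu$.

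Scheuer \cite{Sch} introduced \emph{double stability}, where the right hand side of the equation is perturbed as well, and Scheuer and Xia carried it over to $K=\pm1$. Let $\Ao$ be the traceless second fundamental form of $M$. For $n\ge2$, positive $\phi\in C^1$, connected $M$ and a solution $f\in C^{2,\beta}(\bar\Om)$ of \eqref{equation}, their main theorem \cite[Thm.~1.1]{SX} reads
\begin{equation}\label{SX}
\begin{split}
\|\Ao\|_{2,M}^2\le C\big(&\|f_\nu-R\|_{1,M}+\|\phi-1\|_{1,\Om}\\
&+\|\Phi-f\phi\|_{1,\Om}+\|f\Phi-\Psi-\tfrac12f^2\|_{1,\Om}\big)^{\frac{\beta}{2+\beta}}.
\end{split}
\end{equation}
Here $\Phi$ and $\Psi$ are the first and second primitives of $\phi$, and $R$ is a weighted mean of $f_\nu$. The constant depends on $n$, $|f|_{2,\beta,\Om}$, bounds for $\phi$ and $1/\phi$, an interior ball radius, the area $|M|$ and the maximal distance from the origin.

This estimate is informative only when $\phi$ is close to $1$, although rigidity needs no such assumption. We show that the three terms containing $\phi$ can be deleted, and we determine the best exponent. Moreover, the equation only has to hold up to an error in $L^1$.

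Fix $L\ge1$ and $r_0>0$, with $r_0<\pi/2$ if $K=1$, and let $O$ be the origin of $\bbM_K$. We call $(\Om,f)$ \emph{admissible} if $\Om$ is a domain with $C^2$-boundary $M$, $\bar\Om\subset B_{r_0}(O)$, $f\in C^2(\bar\Om)$ and
\[
f<0\ \text{ in }\Om,\qquad f=0\ \text{ and }\ f_\nu\ge L^{-1}\ \text{ on }M,\qquad |f|_{2,\Om}\le L.
\]
Here $|\cdot|_{2,\Om}$ and $|\cdot|_{2,\beta,\Om}$ are the $C^2$- and $C^{2,\beta}$-norms, and $\|\cdot\|_p$ is the $L^p$-norm. For \emph{any} $R\in\bbR$ and \emph{any} Borel function $\phi\colon(-\infty,0]\to\bbR$, define the deficit
\begin{equation}\label{deficit}
\ep=\|f_\nu-R\|_{1,M}+\|\bD f+(n+1)Kf-\phi(f)\|_{1,\Om}.
\end{equation}

\begin{thm}[Optimal double stability]\label{main}
Let $n\ge2$, $K\in\{-1,0,1\}$ and $0<\beta<1$. Let $(\Om,f)$ be admissible with $|f|_{2,\beta,\Om}\le L$. Then, with $C=C(n,\beta,L,r_0)$,
\begin{equation}\label{main-1}
\int_M|\Ao|^{1+\frac1\beta}\le C\ep,
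\end{equation}
and for $1\le p\le\infty$,
\begin{equation}\label{main-2}
\|\Ao\|_{p,M}\le C\ep^{\gamma_p},\qquad \gamma_p=\min\Big\{\frac{\beta}{1+\beta},\frac{\beta+n/p}{n+1+\beta}\Big\}.
\end{equation}
Furthermore, there is a geodesic sphere $S$ whose Hausdorff distance to $M$ satisfies
\begin{equation}\label{main-3}
\dist(M,S)\le C\ep^{\frac{2+\beta}{n+1+\beta}}.
\end{equation}
\end{thm}

In the setting of \eqref{SX} this gives the following.

\begin{cor}\label{cor}
Let $n\ge2$, and let $\Om$ be a $C^{2,\beta}$-domain with $\bar\Om\subset B_{r_0}(O)$ and an interior ball condition of radius $\rho_0$. Let $f\in C^{2,\beta}(\bar\Om)$ solve \eqref{equation} with $\phi(f)\ge\phi_0>0$. Then for every $R\in\bbR$,
\[
\|\Ao\|_{2,M}^2\le C\|f_\nu-R\|_{1,M}^{\frac{2\beta}{1+\beta}},\qquad C=C(n,\beta,|f|_{2,\beta,\Om},\phi_0,\rho_0,r_0).
\]
\end{cor}

Theorem~\ref{main} follows from a linear estimate which needs no H\"older bound. Let $\Lambda$ be the Dirichlet-to-Neumann operator of the Euclidean unit ball, which multiplies spherical harmonics of degree $k$ by $k$.

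\begin{thm}[Linear double stability]\label{linear}
Let $n\ge1$ and $K\in\{-1,0,1\}$. There are $\ep_0,C>0$, depending only on $n,L,r_0$, with the following property. If $(\Om,f)$ is admissible and $\ep\le\ep_0$, then in polar coordinates around the barycentre of $\Om$ we have $\Om=\{r<\bar r+\vp(\theta)\}$, where $\bar r$ is a constant, $\int_{\bbS^n}\vp=0$ and
\[
\|\vp\|_{1,\bbS^n}+\|\Lambda\vp\|_{1,\bbS^n}\le C\ep.
\]
In particular, the symmetric difference of $\Om$ and a geodesic ball has volume at most $C\ep$.
\end{thm}

\begin{thm}[Optimality]\label{optimal}
Let $n\ge2$. None of the exponents in \eqref{main-1}--\eqref{main-3} and in Corollary~\ref{cor}, nor the exponent $1$ in the bound for $\Lambda\vp$, can be increased. This is so already for exact solutions of \eqref{equation} with $\phi\equiv1$.
\end{thm}

\begin{rem}
The case $\ep=0$ shows that Serrin's theorem holds in all three spaces for negative $C^2$-solutions with $f_\nu=R>0$, whatever the nonlinearity. No compactness argument is used, so the constants are in principle computable. We make no claim about the results of \cite{SX} in general warped products.
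\end{rem}

A comparison of $f$ with its reflections by the maximum principle would bring in the Lipschitz constant of $\phi$. Instead we consider the largest function below $-f$ which is symmetric about a given hyperplane and decreases away from it. This function is a supersolution, and a Pohozaev argument bounds the strength of its creases by $\ep$. The conclusion is that the gradients at the two ends of a chord of a level set are nearly mirror images. The exact version of this property is Brock's \emph{local symmetry} \cite{Br1}, and our argument can be viewed as a localised, infinitesimal substitute for his continuous symmetrisation. We also use the test functions of Boccardo and Gallou\"et \cite{BG} for equations with $L^1$-data, and the hodograph transform \cite{KN}, which was recently applied to Serrin's problem in \cite{Si}.

\section{Preliminaries}\label{Prelim}

Let $\vt(r)=\sinh r,\ r,\ \sin r$ for $K=-1,0,1$. We use the model
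\[
\bbM_K=\{P=(V,x)\in\bbR\times\bbR^{n+1}\colon V>0,\ V^2+K|x|^2=1\},
\]
with the metric $\bar g$ induced by $\ip PP=KV^2+|x|^2$ and with $O=(1,0)$. In polar coordinates $x=\vt(r)\theta$ and $V=\vt'(r)$. We use $x$ as a global chart. On $B_{r_0}(O)$ the metric $\bar g$ is uniformly equivalent to the Euclidean one. Geodesic balls contained in $B_{r_0}(O)$ are uniformly convex in this chart. Indeed, for $K\neq0$ the ball with centre $(V_q,x_q)$ is a superlevel set of the uniformly concave function $KV_q\sqrt{1-K|x|^2}+x_q\cdot x$.

We write $\bn,\bD$ for the operators of $\bar g$, $\nabla,\Delta$ for those of $\bbS^n$, and $D$ for coordinate derivatives. Positive constants $c,C$ depend only on $n,L,r_0$, and in Section~\ref{curv} also on $\beta$. Further dependencies are shown as subscripts.

Put $u=-f$, extended by zero to a Lipschitz function on $\bbM_K$. With $F(s)=\phi(-s)+(n+1)Ks$ we have
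\begin{equation}\label{u}
\bD u+F(u)=h\quad\text{in }\Om,\qquad \ep=\||\bn u|-R\|_{1,M}+\|h\|_{1,\Om}.
\end{equation}
Truncating $F$ at $\pm\sup|\bD u|$, and $R$ at $L^{-1}$ and $L$, does not increase $\ep$. Hence we assume $|F|\le C$ and $L^{-1}\le R\le L$. In the proofs $\ep$ may be any positive upper bound for the deficit. Note also that
\begin{equation}\label{trivial}
|A|\le C,\qquad |M|\le L\int_Mf_\nu=L\int_\Om\bD f\le C.
\end{equation}

Fix a direction $e\in\bbS^n$. For $y\in e^\perp$ let $w(y)=\sqrt{1-K|y|^2}$, and define coordinates $(t,y)$ by
\[
x=y+w(y)\vt(t)e,\qquad V=w(y)\vt'(t).
\]
The $t$-lines are the straight lines of the chart in direction $e$, and $\partial_t=V\partial_e$. In these coordinates
\begin{equation}\label{warped}
\bar g=w(y)^2dt^2+g_0,\qquad \bD=w^{-2}\partial_t^2+\mathcal L,
\end{equation}
where the metric $g_0$ and the elliptic operator $\mathcal L$ involve only $y$. Translations and reflections in $t$ therefore preserve the metric. The reflection which exchanges two points $P,P'$ of a $t$-line acts on tangent vectors by
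\begin{equation}\label{reflection}
\cR_{PP'}\xi=\xi-2\frac{\ip{\xi}{P'-P}}{|P'-P|^2}(P'-P).
\end{equation}
Here $|P'-P|^2=\ip{P'-P}{P'-P}$, which on $B_{r_0}(O)$ is comparable to the squared distance.

A \emph{chord} of level $s>0$ is a segment $\{(t,y)\colon a<t<b\}$ on which $u>s$, with $u=s$ at the initial point $P=(a,y)$ and the terminal point $P'=(b,y)$. It is \emph{transversal} if $u_t\ne0$ at both ends. Its \emph{midpoint} is $m=(a+b)/2$, and its \emph{defect} is
\[
\cD=|\bn u(P')-\cR_{PP'}\bn u(P)|.
\]
A \emph{$\kappa$-regular family} is a pair of $C^2$-functions $a<b$ on an open set $W$ of parameters $(y,s)$, such that $a(y,s)$ and $b(y,s)$ are the ends of a chord of level $s$, with $|u_t|\ge\kappa$ at both ends. We have $a_s=1/u_t$ and $D_ya=-D_yu/u_t$ at $P$, and the same formulas for $b$ at $P'$. Therefore
\begin{equation}\label{Dm}
C_\kappa^{-1}|Dm|\le\cD\le C_\kappa|Dm|\quad\text{on }W.
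\end{equation}

\section{Approximate symmetry along chords}

\subsection*{A Pohozaev type inequality}
In the following lemma, $u$ and $F$ are not yet those of \eqref{u}.

\begin{lemma}\label{Pohozaev}
Let $0\le u\in C^2_c(\bbM_K)$, let $F$ be a bounded Borel function and let $h=\bD u+F(u)$. Fix $e\in\bbS^n$ and $\lambda\in\bbR$, and put $\hat u(t,y)=u(2\lambda-t,y)$. Let $\Gamma$ be the set of terminal points of all transversal chords in direction $e$ with midpoint $\lambda$ and nonzero defect. Then
\[
\int_\Gamma(|u_t|+|\hat u_t|)\,|\bn u-\bn\hat u|\le4\int_{\bbM_K}|hu_t|.
\]
\end{lemma}

\begin{proof}
We regard $u$ as a compactly supported function on $\bbR\times\{K|y|^2<1\}$ with the metric \eqref{warped}. After a translation, $\lambda=0$. For $t>0$ define
\[
U(t,y)=\min_{|\tau|\le t}u(\tau,y)=\min_{|\xi|\le1}u(\xi t,y).
\]
Then $0\le U\le u$, and $U$ is Lipschitz and non-increasing in $t$. As a minimum of functions with uniformly bounded Hessians, it is semiconcave. Hence $U$ is twice differentiable almost everywhere, and its distributional Hessian is the sum of the pointwise Hessian and a non-positive singular measure \cite[Sec.~6.3--6.4]{EG}.

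Let $\tau(t,y)$ be the largest minimiser, which is a Borel function, and write $\psi^*(t,y)=\psi(\tau(t,y),y)$ for any function $\psi$. Consider a point where $U$ is twice differentiable. If $\tau=\pm t$, then $U$ is touched there from above by $u$ or by $\hat u$. If $|\tau|<t$, it is touched from above by the function $u(\tau,\cdot)$ of $y$ alone, and $u_t^*=0$, $u_{tt}^*\ge0$. In both cases \eqref{warped} gives
\begin{equation}\label{star}
U=u^*,\quad |U_t|=|u_t|^*,\quad D_yU=(D_yu)^*,\quad \bD U\le(\bD u)^*=h^*-F(U).
\end{equation}
Since $U_t=0$ when $|\tau|<t$, we also have
\begin{equation}\label{hstar}
\int_{\{t>0\}}|h^*U_t|\le\int|hu_t|.
\end{equation}

Near a point of $\Gamma$, transversality implies that $U=\min(u,\hat u)$ and that $\Gamma$ is the regular level set $\{u-\hat u=0\}$. So the singular part of $\bD U$ has density $-|\bn u-\bn\hat u|$ on the hypersurface $\Gamma$, and it is non-positive elsewhere. Thus, for Lipschitz functions $\zeta\ge0$ with compact support in $\{t>0\}$,
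\begin{equation}\label{weak}
\int_\Gamma\zeta\,|\bn u-\bn\hat u|\le\int\ip{\bn U}{\bn\zeta}+\int\zeta\,(h^*-F(U)).
\end{equation}

Let $\eta(t)$ be smooth and non-decreasing, equal to $0$ near $(-\infty,0]$ and to $1$ for large $t$. For small $\delta>0$ we insert
\[
\zeta=\eta\,\zeta_\delta,\qquad \zeta_\delta(t,y)=\frac{U(t-\delta,y)-U(t+\delta,y)}{2\delta}\ge0.
\]
As $\delta\to0$, we have $\zeta_\delta\to-U_t$ boundedly almost everywhere, and $\zeta_\delta\to\frac12(|u_t|+|\hat u_t|)$ on $\Gamma$. The metric does not depend on $t$, so a shift of variables gives
\[
\int\eta\ip{\bn U}{\bn\zeta_\delta}=\int\frac{\eta(t+\delta)-\eta(t)}{2\delta}\ip{\bn U(t+\delta,y)}{\bn U(t,y)}\to\frac12\int\eta'|\bn U|^2.
\]
Moreover $\int\zeta_\delta\ip{\bn U}{\bn\eta}\to-\int\eta'w^{-2}U_t^2$. With $G(s)=\int_0^sF$ we have $\int\eta F(U)U_t=-\int\eta'G(U)$. Put
\[
Q=\tfrac12|\bn u|^2-w^{-2}u_t^2-G(u).
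\]
Then \eqref{star}--\eqref{weak} and Fatou's lemma yield
\[
\frac12\int_\Gamma\eta\,(|u_t|+|\hat u_t|)\,|\bn u-\bn\hat u|\le\int\eta'Q^*+\int|hu_t|.
\]
Since $\partial_t$ is a Killing field, the vector field $u_t\bn u-(\frac12|\bn u|^2-G(u))\partial_t$ has divergence $hu_t$. Its $t$-component is $-Q$, and hence $\int\eta'Q=\int\eta\,hu_t$. Finally, $Q^*-Q\to0$ uniformly as $t\to0$, because $Q$ is continuous. The claim follows by letting $\eta$ tend to the indicator function of $(0,\infty)$.
\end{proof}

\subsection*{The midpoints of chords}
We return to the function $u$ of \eqref{u}. The deviation of the Neumann datum can be treated as a further source term.

\begin{prop}\label{flux}
For every $\kappa$-regular family on $W$ and every Borel function $\psi\ge0$,
\[
\int_W\psi(m)|Dm|^2\,dy\,ds\le C_\kappa\ep\int_\bbR\psi.
\]
\end{prop}

\begin{proof}
For $\delta>0$ choose a convex $C^2$-function $\chi$ with $\chi=0$ on $[0,\delta]$, $\chi'>0$ on $(\delta,\infty)$ and $\chi'=1$ on $[2\delta,\infty)$. Then $\tilde u=\chi(u)\in C^2_c(\bbM_K)$. Define $\tilde F(0)=0$ and $\tilde F(\chi(s))=\chi'(s)F(s)-R^2\chi''(s)$ for $s>\delta$. Then
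\[
\tilde h:=\bD\tilde u+\tilde F(\tilde u)=\chi'(u)h+\chi''(u)(|\bn u|^2-R^2).
\]
By the co-area formula,
\[
\int|\tilde h\tilde u_t|\le C\|h\|_{1,\Om}+C\int_\delta^{2\delta}\chi''(s)\int_{\{u=s\}}\big||\bn u|^2-R^2\big|\,ds.
\]
We have $\int\chi''=1$, and the level sets $\{u=s\}$ converge to $M$ in $C^1$ as $s\to0$. So the upper limit of the right hand side as $\delta\to0$ is at most $C\ep$.

Chords of $u$ of level $s>2\delta$ are chords of $\tilde u$ with the same gradients at the ends. The map $(y,s)\mapsto(b(y,s),y)$ is injective and locally bi-Lipschitz with constant $C_\kappa$. By \eqref{Dm}, it sends $\{m=\lambda,\ Dm\ne0,\ s>2\delta\}$ into the set $\Gamma$ belonging to $\tilde u$. We apply Lemma~\ref{Pohozaev} to $\tilde u$, use \eqref{Dm} and let $\delta\to0$. This gives
\[
\int_{\{m=\lambda,\ Dm\neq0\}}|Dm|\le C_\kappa\ep\qquad\text{for all }\lambda\in\bbR.
\]
Multiply by $\psi(\lambda)$, integrate in $\lambda$ and use the co-area formula.
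\end{proof}

\begin{lemma}\label{pointwise}
For $0<\kappa\le1$ there is $\ep_\kappa>0$ such that the following holds if $\ep\le\ep_\kappa$. Every chord of level $s\ge\kappa$ with $u_t\ge\kappa$ at its initial point satisfies $u_t\le-\kappa/4$ at its terminal point, and
\begin{equation}\label{pw}
\cD\le C_\kappa\ep^{\frac1{n+3}}.
\end{equation}
\end{lemma}

\begin{proof}
Let the chord be $(a_0,b_0)\times\{y_0\}$. First we prove \eqref{pw} under the assumption that $|u_t|\ge\kappa$ at both ends. By the implicit function theorem, the equation $u(t,y)=s'$ has solutions $a(y,s')$ near $a_0$ and $b(y,s')$ near $b_0$. They are defined on a ball of radius $c_\kappa$ around $(y_0,s)$, their $C^2$-norms are at most $C_\kappa$, and $|u_t|\ge\kappa/2$ in the neighbourhoods of the ends that are involved.

Let $W$ be the intersection of this ball with the cone $\{s'<s-C|y-y_0|\}$, where $C$ is a Lipschitz constant of $u$ in $y$. For $(y,s')\in W$ we have $u(\cdot,y)>s'$ on $[a_0,b_0]$. So $a,b$ form a $\kappa/2$-regular family on $W$. Since $|m|\le C$, Proposition~\ref{flux} gives $\int_W|Dm|^2\le C_\kappa\ep$. As $Dm$ is $C_\kappa$-Lipschitz, its value at the vertex of the cone satisfies $|Dm|^{n+3}\le C_\kappa\ep$. Now \eqref{pw} follows from \eqref{Dm}.

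In the general case we use that along the line, wherever $u_t\ne0$,
\begin{equation}\label{slope}
\Big|\frac{d(u_t^2)}{du}\Big|=2|u_{tt}|\le C.
\end{equation}
For small $c_0$ and each $s'\in(s,s+c_0\kappa^2)$, the given chord therefore contains a chord of level $s'$ with $u_t\ge\kappa/2$ at its initial point. The values which $u(\cdot,y_0)$ takes at points with $|u_t|<\kappa'$ form a set of measure at most $C\kappa'$. So with $\kappa'=cc_0\kappa^2$, one of these chords has $|u_t|\ge\kappa'$ at both ends.

If $\ep$ is small, the first part shows that $u_t\le-\kappa/3$ at the terminal point of this shorter chord. By \eqref{slope}, for small $c_0$, the function $u$ then continues to decrease with $u_t\le-\kappa/4$ until it reaches the level $s$, and this happens at $b_0$. We conclude by applying the first part with $\kappa/4$.
\end{proof}

\section{Linear double stability}

\subsection*{Closeness to a ball}
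Let $d_q$ denote the distance from $q$.

\begin{lemma}\label{ball}
For every sufficiently small $\delta>0$ there is $\ep_\delta>0$ such that the following holds if $\ep\le\ep_\delta$. There are a ball $B_{r_1}(q)\subset B_{r_0}(O)$ with $r_1\ge c$ and a number $\mu\in[\frac1{2L},L]$, such that
\begin{equation}\label{close}
\begin{gathered}
B_{r_1-C\delta}(q)\subset\{u>\delta\}\subset\Om\subset B_{r_1+C\delta}(q),\\
|\bn u+\mu\bn d_q|\le C\delta\quad\text{on }\cU:=\{P\in\bar\Om\colon u(P)\le\delta\}.
\end{gathered}
\end{equation}
The constants $c,C$ do not depend on $\delta$.
\end{lemma}

\begin{proof}
Start at a point of $M$ where $r$ is maximal and move radially inwards. Within distance $2L\delta$ we reach $\{u\ge\delta\}$. Let $P_0$ maximise $r$ on $\{u\ge\delta\}$. Then $u(P_0)=\delta$, and $P_0$ lies within distance $2L\delta$ of $M$. Hence $N_0:=\bn u(P_0)=-\mu\partial_r$ with $\mu\ge\frac1{2L}$.

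Consider the spherical cap $\cE=\{e\in\bbS^n\colon\partial_eu(P_0)\ge\delta^2\}$. For $e\in\cE$, let $P(e)$ be the terminal point of the chord which starts at $P_0$ in direction $e$. By Lemma~\ref{pointwise} with $\kappa=c\delta^2$, these chords are uniformly transversal. So $e\mapsto P(e)$ is of class $C^1$, with $|dP|\le C_\delta$ and $|P(e)-P_0|\ge c\delta^2$.

The chord in the inward radial direction $e_0$ is a geodesic segment, of length at least $L^{-2}$, on a geodesic through $O$. Let $B=B_{r_1}(q)$ be the ball which has it as a diameter. Then $B\subset B_{r_0}(O)$, and $N_0$ is an inner normal of $B$ at $P_0$. Let $Z(e)$ be the point where the ray from $P_0$ in direction $e$ leaves $B$.

For $P\neq P_0$ define
\[
\alpha(P)=-2\frac{\ip{N_0}{P-P_0}}{|P-P_0|^2}.
\]
Differentiating and using \eqref{reflection}, we find
\begin{equation}\label{alpha}
\bn\alpha(P)=-\frac{2}{|P-P_0|^2}\,\cR_{P_0P}N_0.
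\end{equation}
If $P\in\partial B$, the reflection fixes $q$, and so $\cR_{P_0P}N_0=-\mu\bn d_q(P)$. Hence $\alpha$ is constant on $\partial B\setminus\{P_0\}$. On the other hand, $P(e)$ moves in a level set of $u$. By \eqref{pw} and \eqref{alpha}, the differential of $e\mapsto\alpha(P(e))$ is bounded by $C_\delta\ep^{1/(n+3)}$. Since $P(e_0)=Z(e_0)$, we obtain
\[
|\alpha(P(e))-\alpha(Z(e))|\le C_\delta\ep^{\frac1{n+3}}\qquad\text{for }e\in\cE.
\]
The reflection reverses $\partial_t$, so along the ray \eqref{alpha} gives $\partial_t\alpha=2u_t(P_0)|P-P_0|^{-2}\ge c\delta^2$. Thus $P(e)$ lies within distance $C_\delta\ep^{1/(n+3)}$ of $Z(e)$. The components of $\cR_{P_0P}N_0$ in the coordinates $(t,y)$ are constant along the ray. By \eqref{pw}, therefore, $\bn u$ differs from $-\mu\bn d_q$ at $Z(e)$ by at most $C_\delta\ep^{1/(n+3)}$. We choose $\ep_\delta$ so that these errors are at most $\delta^2$.

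By uniform convexity, all points of $\bar B$ that are seen from $P_0$ in a direction outside $\cE$ lie within distance $C\delta^2$ of $P_0$. Altogether,
\[
u>\delta\ \text{ on }B_{r_1-C\delta^2}(q),\qquad |u-\delta|+|\bn u+\mu\bn d_q|\le C\delta^2\ \text{ on }\partial B.
\]
In particular $\bar B\subset\Om$ for small $\delta$. Along a geodesic from $q$ we have $|\bn u+\mu\bn d_q|\le C\delta^2+L|d_q-r_1|$, as long as it stays in $\bar\Om$. So each such geodesic meets $M$ transversally before $d_q=r_1+C\delta$. The region swept out up to this first intersection is open and closed in $\Om$. Hence it equals $\Om$, and \eqref{close} follows.
\end{proof}

The \emph{barycentre} of $\Om$ is the positive multiple of $\int_\Om P$ which lies in $\bbM_K$. By \eqref{close} it is within distance $C\delta$ of $q$, so \eqref{close} remains true, with a larger $C$, if we take $q$ to be the barycentre. We now make this point the origin. Then $\int_\Om x=0$. For small $\delta$ the previous results apply in the new chart, with $r_0$ slightly enlarged.

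We fix $\delta=\delta(n,L,r_0)$ small enough for the next proof and assume $\ep\le\ep_0:=\min\{\ep_\delta,1\}$. By \eqref{close}, the level sets $M_s=\{P\in\cU\colon u(P)=s\}$, $0\le s\le\delta$, are radial graphs $r=\rho(s,\theta)$, with
\[
|\rho|_{2}\le C,\qquad\rho_s\le-c,\qquad c\le\vt(\rho),\vt'(\rho)\le C.
\]
Let $\bar\rho(s)$ be the mean of $\rho(s,\cdot)$ over $\bbS^n$, and let $v=\rho-\bar\rho$.

\subsection*{The level sets near the boundary}

\begin{lemma}\label{W11}
We have $\displaystyle\int_0^\delta\int_{\bbS^n}\big(|v|+|v_s|+|\nabla v|\big)\le C\ep$.
\end{lemma}

\begin{proof}
\emph{Step 1: a linear bound for the defects.} Let $\ell=\vt(r_1)$. By \eqref{close}, on $\cU$ we have $|x|=\ell+O(\delta)$ and, for any direction $e$, $u_t=-\mu\,x\cdot e/|x|+O(\delta)$. At points of $\cU$ with $|y|<0.98\,\ell$ we have $|x\cdot e|\ge|x|/6$. Hence each line with $|y|<0.98\,\ell$ contains exactly one chord of each level $s\in(0,\delta)$. These chords form a $c$-regular family on the cylinder $W=\{|y|<0.98\,\ell\}\times(0,\delta)$.

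Let $k=\int_W|Dm|$, which we may assume positive, and let $\bar m$ be the mean of $m$. Following \cite{BG}, we use Proposition~\ref{flux} with $\psi(\lambda)=(k+|\lambda-\bar m|)^{-\frac{n+1}n}$. The Cauchy--Schwarz and Sobolev--Poincar\'e inequalities give
\[
k^2\le\int_W\psi(m)|Dm|^2\int_W(k+|m-\bar m|)^{\frac{n+1}{n}}\le C\ep k^{-\frac1n}k^{\frac{n+1}n}.
\]
So $k\le C\ep$, and $\int_W\cD\le C\ep$ for every $e$.

For fixed $s$, let $x(\theta)=\vt(\rho(s,\theta))\theta$ parametrise $M_s$. Let $N(\theta)\in\bbR^{n+1}$ be the $x$-component of $\bn u$ at that point, that is,
\begin{equation}\label{N}
N=\frac1{\rho_s}\Big(\vt'(\rho)\theta-\frac{\nabla\rho}{\vt(\rho)}\Big).
\end{equation}
Put
\[
X(\theta,\theta')=|(N(\theta)-N(\theta'))\wedge(x(\theta)-x(\theta'))|,\qquad
\eta(s)=\iint_{|\theta-\theta'|\ge\frac12}X.
\]
If $|\theta-\theta'|\ge\frac12$, the line through $x(\theta)$ and $x(\theta')$ has $|y|\le\frac{\sqrt{15}}4\ell+C\delta<0.98\,\ell$. So these two points are the ends of one of the above chords, and $X\le C\cD$ by \eqref{reflection}. The map from such pairs $(x,x')\in M_s\times M_s$ to the oriented lines $(e,y)$ is injective. Its Jacobian is $|\mathbf n\cdot e||\mathbf n'\cdot e||x-x'|^{-n}\ge c$, where $\mathbf n,\mathbf n'$ are the Euclidean unit normals. Integrating over $e$, we obtain
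\begin{equation}\label{eta}
\int_0^\delta\eta(s)\,ds\le C\ep.
\end{equation}

\emph{Step 2: $N$ is nearly a homothety.} Fix $s$. We claim that there are $\alpha\in\bbR$ and $z\in\bbR^{n+1}$ with
\begin{equation}\label{homothety}
N=\alpha x+z+E,\qquad\|E\|_{1,\bbS^n}\le C\eta(s).
\end{equation}
Take three equally spaced points on a great circle. By averaging, we find points $\theta_1,\theta_2,\theta_3$, within distance $\frac14$ of them, such that
\[
\sum_{i<j}X(\theta_i,\theta_j)+\sum_i\int_{|\theta-\theta_i|\ge\frac12}X(\theta,\theta_i)\,d\theta\le C\eta.
\]
Write $x_i=x(\theta_i)$. Choose $\alpha,z$ so that $E(\theta_1)=0$ and $E(\theta_2)\perp x_2-x_1$. Replacing $N$ by $E$ does not change $X$, and hence $|E(\theta_2)|\le C\eta$.

Suppose that $\theta$ has distance at least $\frac12$ from $\theta_i$ and $\theta_j$, $i\ne j$. A triangle inscribed in $\bbS^n$ with sides of length at least $\frac12$ has angles whose sines are at least $\frac14$. So $x(\theta)-x_i$ and $x(\theta)-x_j$ are uniformly linearly independent, and
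\[
|E(\theta)|\le C\big(X(\theta,\theta_i)+X(\theta,\theta_j)+|E(\theta_i)|+|E(\theta_j)|\big).
\]
Taking $\theta=\theta_3$ gives $|E(\theta_3)|\le C\eta$. Every $\theta$ has distance at least $\frac12$ from two of the $\theta_i$, so \eqref{homothety} follows by integration.

\emph{Step 3: the centres of the level sets.} By \eqref{N}, the tangential and radial parts of \eqref{homothety} are
\begin{equation}\label{parts}
\nabla\rho=|\rho_s|\vt(\rho)(z^\top+E^\top),\qquad\frac{\vt'(\rho)}{\vt(\rho)\rho_s}=\alpha+\frac{(z+E)\cdot\theta}{\vt(\rho)}.
\end{equation}
The first identity and the Poincar\'e inequality bound $\|v\|_{1}+\|\nabla v\|_1$ by $C(|z|+\eta)$. The left hand side of the second identity is bounded away from zero, so we can solve for $\rho_s$ and compare its values at two points of $\bbS^n$. This gives the same bound for $v_s$. Hence
\begin{equation}\label{vz}
\|v\|_{1,\bbS^n}+\|v_s\|_{1,\bbS^n}+\|\nabla v\|_{1,\bbS^n}\le C(|z|+\eta).
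\end{equation}
Let $\Theta(r)=\int_0^r\vt^{n+1}$ and $J(s)=\int_{\bbS^n}\Theta(\rho)\,\theta\,d\theta$. Then $J(0)=\int_\Om x=0$. Since $-\Delta(z\cdot\theta)=n\,z\cdot\theta$, integration by parts and \eqref{parts} give
\[
n\,J\cdot z=\int_{\bbS^n}\vt(\rho)^{n+1}\nabla\rho\cdot z^\top\ge c|z|^2-C\eta|z|.
\]
So $|z|\le C(|J|+\eta)$. Using $\int_{\bbS^n}\theta=0$ and \eqref{vz}, we get
\[
|J'|=\Big|\int_{\bbS^n}\big(\vt(\rho)^{n+1}\rho_s-\vt(\bar\rho)^{n+1}\bar\rho'\big)\theta\Big|\le C(|J|+\eta).
\]
By Gronwall's lemma and \eqref{eta}, $|J|\le C\ep$ on $[0,\delta]$. Now integrate \eqref{vz} in $s$.
\end{proof}

\subsection*{Proof of Theorem~\ref{linear}}
Let $\bar r=\bar\rho(0)$ and $\vp=v(0,\cdot)$. Lemma~\ref{W11} and the trace inequality give $\|\vp\|_1\le C\ep$, which also proves the claim on the volume. Since $|\Delta\vp|\le C$, we further have
\begin{equation}\label{grad}
\int_{\bbS^n}|\nabla\vp|^2=-\int_{\bbS^n}\vp\Delta\vp\le C\ep.
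\end{equation}

Differentiating $u(\rho(s,\theta),\theta)=s$ yields
\[
u_r=\frac1{\rho_s},\qquad u_{rr}=-\frac{\rho_{ss}}{\rho_s^3},\qquad\Delta u=-\frac{\Delta\rho}{\rho_s}+O(|\nabla\rho|),
\]
where $\Delta u$ is the Laplacian in $\theta$ at fixed $r$. Equation \eqref{u} therefore becomes
\[
\rho_{ss}+\frac{\rho_s^2}{\vt(\rho)^2}\Delta\rho=n\frac{\vt'(\rho)}{\vt(\rho)}\rho_s^2+F(s)\rho_s^3+O(|h|+|\nabla\rho|).
\]
The nonlinearity now appears only as a bounded coefficient depending on $s$. We replace $\rho,\rho_s$ by their means in the coefficients. With $\omega=-\bar\rho'/\vt(\bar\rho)$ we obtain
\[
v_{ss}+\omega(s)^2\Delta v=H(s)+O(|h|+|v|+|v_s|+|\nabla v|)
\]
for some function $H$ of $s$ alone. The left hand side has mean zero on $\bbS^n$, so $|H|$ is bounded by the mean of the error term. By Lemma~\ref{W11}, the left hand side has $L^1$-norm at most $C\ep$.

We have $\omega\ge c$ and $|\omega|+|\omega'|\le C$. Introduce $\tau=\int_0^s\omega$, and regard $v$ as a function of $\exp(-\tau)\theta$ in the Euclidean unit ball $\mathbb B$. The Euclidean Laplacian is
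\[
\Delta_0=\exp(2\tau)\big(\partial_\tau^2-(n-1)\partial_\tau+\Delta\big).
\]
Multiply $v$ by a cut-off function of $s$ which is $1$ near $0$ and $0$ near $\delta$. Using Lemma~\ref{W11} again, we obtain $\tilde v\in C^2(\bar{\mathbb B})$ with
\[
\tilde v=\vp\ \text{ on }\bbS^n,\qquad\|\Delta_0\tilde v\|_{1,\mathbb B}\le C\ep.
\]
At $s=0$,
\[
\rho_s=-\frac{\sqrt{1+\vt(\rho)^{-2}|\nabla\vp|^2}}{f_\nu}=-\frac1R+O(|f_\nu-R|+|\nabla\vp|^2).
\]
By \eqref{grad}, the outer normal derivative $\partial_{\mathbf n}\tilde v=-v_s/\omega$ thus has $L^1$-norm at most $C\ep$ on $\bbS^n$.

Finally, let $\xi\in C^\infty(\bbS^n)$ have the harmonic extension $\tilde\xi$. Green's formula and the maximum principle give
\[
\int_{\bbS^n}\xi\,\Lambda\vp=\int_{\bbS^n}\vp\,\partial_{\mathbf n}\tilde\xi=\int_{\bbS^n}\xi\,\partial_{\mathbf n}\tilde v-\int_{\mathbb B}\tilde\xi\,\Delta_0\tilde v\le C\ep\|\xi\|_\infty.
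\]
Hence $\|\Lambda\vp\|_1\le C\ep$. \qed

\section{Curvature estimates and their optimality}\label{curv}

The operator $\Lambda$ is an elliptic pseudodifferential operator of order one whose kernel consists of the constants. We use the following standard consequences, see \cite[Ch.~7 and 13]{Ta}. If $\vp$ has mean zero, $1<p<\infty$ and $n\ge2$, then
\begin{equation}\label{Lambda}
\begin{gathered}
|\Lambda\vp|_{1,\beta}\le C|\vp|_{2,\beta},\qquad\|\vp\|_{W^{2,p}}\le C_p\|\nabla\Lambda\vp\|_p,\\
|\vp(\theta)|\le C\int_{\bbS^n}\frac{|\Lambda\vp(\theta')|}{|\theta-\theta'|^{n-1}}\,d\theta'.
\end{gathered}
\end{equation}

\subsection*{Proof of Theorem~\ref{main}}
For $\ep>\ep_0$ all claims follow from \eqref{trivial} and $\Om\subset B_{r_0}(O)$. Otherwise Theorem~\ref{linear} applies, and $|\vp|_{2,\beta}\le C$ by the implicit function theorem. So $\psi=\Lambda\vp$ satisfies $\|\psi\|_1\le C\ep$ and $|\psi|_{1,\beta}\le C$.

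Let $p_0=1+1/\beta$. If $\nabla\psi(\theta)\ne0$, put $\ell=c|\nabla\psi(\theta)|^{1/\beta}$. For small $c$, in normal coordinates on $B_{5\ell}(\theta)$, the gradient of $\psi$ differs from $\nabla\psi(\theta)$ by at most $\frac12|\nabla\psi(\theta)|$. Hence
\[
\int_{B_{5\ell}(\theta)}|\nabla\psi|^{p_0}\le C\ell^{n+1}|\nabla\psi(\theta)|\le C\int_{B_\ell(\theta)}|\psi|.
\]
Vitali's covering lemma gives the Gagliardo--Nirenberg type inequality $\int|\nabla\psi|^{p_0}\le C\int|\psi|$. By \eqref{Lambda}, $\|\vp\|_{W^{2,p_0}}^{p_0}\le C\ep$. The formula for the Weingarten operator of a radial graph shows that
\begin{equation}\label{graph}
\Ao=-\vt(\bar r)^{-2}\mathring\nabla^2\vp+O(|\vp|+|\nabla\vp|),
\end{equation}
where $\mathring\nabla^2$ is the traceless Hessian. This proves \eqref{main-1}.

For $p\le p_0$, \eqref{main-2} follows from H\"older's inequality. Since $|\Ao|$ is $\beta$-H\"older continuous, it exceeds $\frac12\|\Ao\|_\infty$ on a ball of radius $c\|\Ao\|_\infty^{1/\beta}$. So \eqref{main-1} implies $\|\Ao\|_\infty^{p_0+n/\beta}\le C\ep$, which is \eqref{main-2} for $p=\infty$. For $p_0<p<\infty$, use $\|\Ao\|_p^p\le C\ep\|\Ao\|_\infty^{p-p_0}$.

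Now let $\ell=\ep^{1/(n+1+\beta)}$. Averaging the Taylor expansion of $\psi$ over balls of radius $\ell$ gives
\[
\|\psi\|_\infty\le C(\ell^{-n}\ep+\ell^{1+\beta})\le C\ell^{1+\beta}.
\]
Splitting the integral in \eqref{Lambda} at distance $\ell$, we obtain
\[
\|\vp\|_\infty\le C(\ell\|\psi\|_\infty+\ell^{1-n}\ep)\le C\ell^{2+\beta},
\]
which is \eqref{main-3}. \qed

\subsection*{Proof of Corollary~\ref{cor}}
The positive function $V$ solves $\bD V+(n+1)KV=0$. So this operator obeys the maximum principle on $\Om$, and $f<0$. On an interior ball $B_{\rho_0}(q)$ touching $M$, the function
\begin{equation}\label{radial}
f_0=\frac{\phi_0}{(n+1)\vt'(\rho_0)}\int_{\rho_0}^{d_q}\vt
\end{equation}
solves $\bD f_0+(n+1)Kf_0=\phi_0$ with zero boundary values. Hence $f\le f_0$ there, and $f_\nu\ge\frac{\phi_0\vt(\rho_0)}{(n+1)\vt'(\rho_0)}$ on $M$. Thus $(\Om,f)$ is admissible. Since $2<p_0$, we have $\gamma_2=\beta/(1+\beta)$, and \eqref{main-2} applies. \qed

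\subsection*{Proof of Theorem~\ref{optimal}}
Fix a smooth function $\chi\colon[0,\infty)\to[0,1]$ which is $1$ near $0$ and has compact support in $[0,1)$. For small $\ell$ and $1\le k\le c\ell^{-n}$, choose $k$ disjoint balls $B_\ell(\theta_j)\subset\bbS^n$ and put
\[
\vp=\ell^{2+\beta}\sum_{j=1}^k\chi\big(d_{\bbS^n}(\cdot,\theta_j)/\ell\big),\qquad\Om=\{r<1+\vp\}.
\]
Let $f$ solve \eqref{equation} with $\phi\equiv1$. Since $|\vp|_{2,\beta}\le C$, the Schauder estimates and the preceding proof show that the hypotheses of Theorem~\ref{main} and Corollary~\ref{cor} hold uniformly in $k$ and $\ell$. Let $M'\subset M$ be the part over the balls, so that $|M'|\le Ck\ell^n$.

Let $f_0$ be given by \eqref{radial} with $q=O$ and $\rho_0=\phi_0=1$. Then $\hat f=f-f_0$ solves $\bD\hat f+(n+1)K\hat f=0$. Its boundary values $-f_0(1+\vp)$ are non-positive and vanish outside $M'$, and their derivatives of order $j\le3$ are $O(\ell^{2+\beta-j})$. The maximum principle gives $-C\ell^{2+\beta}\le\hat f\le0$. The Schauder estimates at scale $\ell$ then give $|\bn\hat f|\le C\ell^{1+\beta}$ on $M$.

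On $M\setminus M'$ we have $\hat f_\nu\ge0$, and Green's formula yields $\int_MV\hat f_\nu=\int_M\hat fV_\nu$. Therefore
\[
\|\hat f_\nu\|_{1,M}\le C\|\hat f_\nu\|_{1,M'}+C\|\hat f\|_{1,M'}\le Ck\ell^{n+1+\beta}.
\]
The function $\partial_\nu f_0-f_0'(1)$ vanishes outside $M'$ and is $O(\ell^{1+\beta})$ on $M'$. So with $R=f_0'(1)$,
\[
\ep\le Ck\ell^{n+1+\beta}.
\]
The same bound follows for the $V$-weighted mean of $f_\nu$, which is the constant $R$ used in \cite{SX}.

At distance $\ell\xi$ from $\theta_j$, the radial and tangential eigenvalues of $\nabla^2\vp$ differ by $\ell^\beta(\chi''(\xi)-\chi'(\xi)/\xi)+O(\ell^{2+\beta})$. The bracket does not vanish identically. By \eqref{graph}, $|\Ao|\ge c\ell^\beta$ on a set of area at least $ck\ell^n$. Thus
\[
\int_M|\Ao|^{1+\frac1\beta}\ge ck\ell^{n+1+\beta},\qquad\|\Ao\|_{p,M}\ge c\,\ell^\beta(k\ell^n)^{\frac1p}.
\]
As $\ell\to0$, the first inequality shows that \eqref{main-1} is optimal. So is the bound for $\Lambda\vp$ in Theorem~\ref{linear}, since a higher power of $\ep$ there would improve \eqref{main-1}. In the second inequality, the choices $k\approx\ell^{-n}$ and $k=1$ show that the exponent in \eqref{main-2} can exceed neither $\frac{\beta}{1+\beta}$ nor $\frac{\beta+n/p}{n+1+\beta}$. This covers Corollary~\ref{cor} as well.

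Finally let $k=1$, so that $M$ agrees with $\{r=1\}$ outside a small cap. A geodesic sphere at small Hausdorff distance $d$ from $M$ has its centre within $Cd$ of $O$ and its radius within $Cd$ of $1$. Hence $d\ge c\ell^{2+\beta}$, and \eqref{main-3} is optimal. \qed

\end{document}
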